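\documentclass[aps,pra,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Disk-fed force-free jets from slowly rotating black holes:\\
a closed-form solution and the exact range of the power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a thin disk can change an asymptotically parabolic force-free jet, to first order in the black hole spin. Writing the power as $pX^2\Omega_H^2/2\pi$, where $X$ is the jet flux and $\Omega_H$ the horizon angular velocity, we prove that $p$ takes exactly the values $p_-<p<1$. The constant $p_-$ is the infimum of an explicit one-parameter integral and lies between $0.064$ and $0.069$. The whole range is reached by changing the disk flux only beyond an arbitrarily large radius, so the universality recently suggested by Villarin and Vega fails in general. It does hold approximately, with optimal bounds on every field line, when the disk flux has one polarity and vanishes near the hole. If this flux begins at or outside the innermost stable circular orbit, $p$ varies by less than $1.7\%$. We also obtain an elementary closed-form black hole jet with the disk structure of Villarin and Vega, valid for every position of the current concentration.
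\end{abstract}

\maketitle

\section{Introduction}

Accreting black holes launch relativistic jets in systems ranging from X-ray binaries to active galactic nuclei. In M87$^*$, polarimetry points to an ordered magnetic field on the scale of the horizon~\cite{EHT}. Such a field extracts the rotational energy of the hole by the Blandford-Znajek (BZ) mechanism~\cite{BZ}. Since the field is maintained by the accretion disk, one would like to know how much the jet depends on that disk.

At low spin, the power of one jet has the form
\begin{equation}\label{power}
\mathcal P=p\,\frac{X^2\Omega_H^2}{2\pi},
\end{equation}
where $X$ is the magnetic flux that joins the horizon to infinity. The split monopole has $p=1/6$ and the paraboloidal field has $p\approx0.14$~\cite{BZ}. Simulations of jets with various shapes give a spread of about $20\%$~\cite{TNM}. Penna~\cite{Penna} explained the similarity of these jets by impedance matching, on the assumption that the flux is spread fairly evenly over the horizon. Other analytic work has carried the monopole to high order in the spin~\cite{Armas,Camilloni} and to other metrics~\cite{CR}. These studies do not bound $p$ over all disks.

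Two analytic jet families contain a disk radius as a parameter. One is the hyperbolic jet of Gralla, Lupsasca, and Rodriguez~\cite{GLR}, which builds on Ref.~\cite{BIP}. The other, which is the closest to our work, is the asymptotically parabolic jet of Villarin and Vega (VV)~\cite{VV}. They found a vacuum field in flat spacetime and carried it to Schwarzschild spacetime as two series, whose matching they checked numerically. They then computed the jet from the leading horizon multipole. The power, $\mathcal P\approx0.022X^2\Omega_H^2$, hardly changed with the disk radius, and they asked whether slowly rotating jets are universal with respect to disk structure.

In this paper, we answer that question for asymptotically parabolic jets, within the same first-order scheme. First, we find a closed-form black hole version of the VV field and obtain its jet without truncation. Second, we prove that the values of $p$ over all thin disks form precisely an interval $(p_-,1)$, whose endpoints differ by a factor of more than $14$. Thus the jet is not universal, but no disk can reduce its power below a fixed multiple of $X^2\Omega_H^2$. Third, we prove optimal bounds for an infinite-dimensional class of disks of the VV type. These bounds account for the insensitivity observed in Ref.~\cite{VV}.

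Several of our tools are classical. The reduction of Schwarzschild magnetostatics to flat potential theory goes back to Linet~\cite{Linet}, and the map we use appears mode by mode in Ref.~\cite{TT}. Imaginary displacement of a source is due to Appell~\cite{Appell}; see Ref.~\cite{Kofron} for black holes. Our comparison fields are magnetic versions of the Copson-Linet point charge~\cite{Copson,Linet}, and our construction of disks uses the duality proof of Runge approximation~\cite{Lax,Malgrange}. To our knowledge, the closed-form jet and the bounds are new.

Section~\ref{sec:theory} sets up the first-order problem. Section~\ref{sec:vacuum} gives the closed-form field and the horizon flux of an arbitrary disk. The results on jets are in Sec.~\ref{sec:jets}, with the longer proofs in the appendices. We use Heaviside-Lorentz units with $G=c=M=1$, and we obtain the southern hemisphere from the northern one by reflection.

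\section{Theory of slowly rotating jets}\label{sec:theory}

\subsection{Force-free fields at first order}

A stationary, axisymmetric force-free field is specified by its flux function $\psi$, field-line angular velocity $\Omega_F(\psi)$, and poloidal current $I(\psi)$~\cite{GJ}. We use the variables
\begin{equation}
x=r-1,\qquad \mu=\cos\theta,\qquad \sigma=\sin^2\theta,\qquad \tau=\ln\tan^2(\theta/2).
\end{equation}
In the BZ expansion, $\Omega_F$ and $I$ are linear in the spin, and $\psi$ obeys the vacuum Schwarzschild equation
\begin{equation}\label{stream}
(x^2-1)\partial_x^2\psi+2\partial_x\psi+\sigma\,\partial_\mu^2\psi=0 .
\end{equation}
Let $\psi_H(\theta)$ be the flux function on the horizon. On a jet field line we impose the Znajek condition~\cite{Znajek} and the outgoing condition for a parabolic field~\cite{BZ,Penna,VV},
\begin{equation}\label{bc}
I=(\Omega_F-\Omega_H)\sin\theta\,\partial_\theta\psi_H,\qquad I=-2\Omega_F\psi .
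\end{equation}
Together they give
\begin{equation}\label{omega}
\omega\equiv\frac{\Omega_F}{\Omega_H}=\frac{n}{1+n},\qquad
n\equiv\frac{\sin\theta\,\partial_\theta\psi_H}{2\psi_H}=\frac{d\ln\psi_H}{d\tau}.
\end{equation}
We label the lines of the jet by $y=\psi/X$. The power $-(2\pi)^{-1}\int I\Omega_F\,d\psi$ then has the form~\eqref{power} with
\begin{equation}\label{p}
p=\int_0^1 2y\,\omega^2\,dy=\int_0^1\frac{2y\,dy}{[1+y\,\tau'(y)]^2}.
\end{equation}
Here $\tau(y)$ locates the footpoint on the horizon. We show in Sec.~\ref{sec:flux} that it is an increasing function.

\subsection{Disk fields and open flux}\label{sec:open}

By a \textit{disk field} we mean a solution of Eq.~\eqref{stream} that is continuous for $x\ge1$, $0\le\mu\le1$, is smooth for $\mu>0$, vanishes on the axis, and is asymptotically parabolic. The last condition means that, for some $B>0$, the limits
\begin{equation}\label{asym}
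\psi/r\to B(1-\mu)\quad(0\le\mu\le1),\qquad
\partial_\mu\psi/r\to-B\quad(\tfrac12\le\mu\le1)
\end{equation}
hold uniformly as $r\to\infty$. On every sufficiently large sphere, $\psi$ therefore increases with $\theta$ up to $\pi/3$ and exceeds any given constant beyond that angle. We describe the disk by its flux $\Phi(r)=\psi(r,\pi/2)$, whose derivative gives the vertical field.

With $x=\cosh\xi$, the operator in Eq.~\eqref{stream} becomes
\begin{equation}
\partial_\xi^2+\frac{2-\cosh\xi}{\sinh\xi}\,\partial_\xi+\partial_\theta^2-\cot\theta\,\partial_\theta .
\end{equation}
If $\xi$ is read as the polar radius in an auxiliary plane, this is a three-dimensional Laplacian plus analytic first-order terms, and the horizon consists of interior points. The strong maximum principle, interior estimates, and analyticity~\cite{GT} thus hold on the horizon, and no boundary data are needed there. Also, differentiating Eq.~\eqref{stream} at $x=1$ fixes all radial derivatives in terms of $\psi_H$. Hence $\psi_H$ on any arc determines $\psi$.

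The distant disk has little effect on the field near the hole. Cut $\Phi$ off continuously between $r_c$ and $2r_c$, and let $\psi^c$ be the solution with these data that vanishes on the axis and at infinity. Comparison with the monopole $1-\mu$ gives $|\psi^c|\le Cr_c\sigma$, and $\psi$ obeys a bound of the same form on $r=r_c$. Comparison with the uniform field $r^2\sigma$ then gives
\begin{equation}\label{cut}
|\psi-\psi^c|\le C'r^2\sigma/r_c\qquad(r\le r_c),
\end{equation}
with $C'$ independent of the large radius $r_c$.

Some horizon field lines may end on the disk, so we define
\begin{equation}\label{X}
X=\sup\{c:\ \psi>c\text{ on some path $\Gamma$ from the horizon to infinity}\},
\end{equation}
and say that there is a jet if $X>0$. The \textit{polar cap} is the arc $0\le\theta<\theta_X$, where $\theta_X$ is the first angle at which $\psi_H=X$.

This $X$ is the open flux. A regular field line that starts in the cap is separated from the disk by a path $\Gamma$ on which $\psi$ is larger. It cannot return to the horizon, by the maximum principle, so it reaches infinity. Conversely, an open line with flux $c$ is an admissible path in Eq.~\eqref{X} for every smaller level, so $c\le X$. By Eq.~\eqref{asym}, only one line of each positive level, and none of a negative level, reaches infinity.

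\subsection{Vacuum fields from flat spacetime}

In the Weyl coordinates $\rho=\sqrt{(x^2-1)\sigma}$ and $z=x\mu$, the flat vacuum stream equation reads $(x^2-1)\partial_x^2\phi+\sigma\partial_\mu^2\phi=0$. Each of its solutions gives a solution of Eq.~\eqref{stream},
\begin{equation}\label{D}
\psi=\mathcal D\phi\equiv(x+1)\partial_x\phi-\phi .
\end{equation}
Indeed, $(x-1)\partial_x\psi=-\sigma\partial_\mu^2\phi$, and applying $\mathcal D$ to both sides yields Eq.~\eqref{stream}. The flat solution $R_w=\sqrt{\rho^2+(z+w)^2}$ gives
\begin{equation}\label{N}
N_w\equiv\mathcal DR_w=\frac{2(1-w^2)+(1+w)(x+\mu)(1-\mu)+(1-w)(x-\mu)(1+\mu)}{2R_w}.
\end{equation}
For real $w$, this equals $(1-w)\sgn(x+w)$ on the axis and tends to $1-w\mu$ at infinity. For $w<-1$ it is the flux function of a point charge on the axis.

\section{New vacuum field in Schwarzschild spacetime}\label{sec:vacuum}

\subsection{Parametrized solution}

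The flat VV field can be written as $\re\sqrt{\rho^2+(z+id)^2}-z$. To check this, put $z=d\,v_1v_2$ and $\rho^2=d^2(1+v_1^2)(1-v_2^2)$. Both this expression and Eq.~(41) of Ref.~\cite{VV} become $d\,v_1(1-v_2)$. The field is thus a paraboloid with an imaginary focus, which suggests superposing the solutions $N_w$ along the imaginary $w$ axis.

Define
\begin{equation}\label{P}
P_w=R_w-w-x\mu+(1-\mu)\ln\frac{R_w+w+x+\mu-1}{2(w-1)}
+(1+\mu)\ln\frac{R_w+w+x-\mu+1}{R_w+w+x\mu}.
\end{equation}
For any $d_\circ>2$, our solution is
\begin{equation}\label{star}
\psi_*=\re P_{ib},\qquad b=\sqrt{d_\circ(d_\circ-2)},
\end{equation}
with $R_{ib}$ in the closed first quadrant. None of the arguments of the logarithms vanishes.

To verify it, we use $R_w^2=x^2+\mu^2+w^2+2wx\mu-1$ to find
\begin{align}
\partial_w\ln(R_w+w+x\mu)&=\frac1{R_w},\notag\\
\partial_w\ln(R_w+w+x\pm\mu\mp1)&=\frac{R_w+(w\mp1)-(x\pm\mu)}{2(w\mp1)R_w}.
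\end{align}
These give $\partial_wP_w=w(N_w+w-\mu)/(1-w^2)$. Since $P_w\to0$ as $w\to i\infty$,
\begin{equation}\label{super}
\psi_*=\int_b^\infty\frac{q}{1+q^2}\,(\re N_{iq}-\mu)\,dq .
\end{equation}
The integrand solves Eq.~\eqref{stream} and the integral converges locally uniformly for $\mu>0$, so $\psi_*$ is a solution.

Equation~\eqref{P} shows that $\psi_*$ vanishes on the axis and equals $(1-\mu)(x+\ln x)+O(1)$ at large $r$. This expansion may be differentiated in $\mu$, so $\psi_*$ is a disk field. When $M$ is restored, each logarithm carries a factor of $M$, and the flat VV field is recovered as $M\to0$. On the horizon $R_w=\mu+w$, and
\begin{equation}\label{starH}
\psi_{*H}=-\cos\theta\,\ln\!\left(1-\frac{\sin^2\theta}{x_\circ^2}\right),\qquad x_\circ\equiv d_\circ-1 .
\end{equation}

\subsection{Source of the field}

On the equator, $N_{iq}=(x+1+q^2)/\sqrt{\rho^2-q^2}$, which is real only for $q<\rho$. Equation~\eqref{super} then gives $\Phi_*=0$ for $r\le d_\circ$, and
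\begin{equation}
\Phi_*=\sqrt{x^2-x_\circ^2}+\arcosh(x/x_\circ)\qquad(r\ge d_\circ).
\end{equation}
The surface current is proportional to $r^{-2}\partial_\theta\psi_*$. It is negative for $r<d_\circ$, because $\psi_*$ vanishes on that part of the disk and is positive above it. It diverges as an inverse square root at $d_\circ$, where $R_{ib}=0$. For $r>d_\circ$, differentiation gives $\partial_\theta\psi_*=r+\ln[(r-2)/(2x_\circ)]$, which is positive whenever $d_\circ\ge3$. We thus recover the current concentration and sign reversal of the VV disk.

The field $\psi_*$ is not a resummation of the two series of Ref.~\cite{VV}. Their outer series contains $2M(1-\mu)\ln r$, whereas $\psi_*$ contains $M(1-\mu)\ln r$. It has the same flat limit and disk structure, and it requires no matching.

\subsection{Horizon flux of an arbitrary disk}\label{sec:kernel}

For every disk field,
\begin{equation}\label{kernel}
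\psi_H=\Phi(2)(1-\mu)+2\mu\int_{2}^\infty\left(\frac{x}{\sqrt{x^2-\sigma}}-1\right)\frac{d\Phi(r)}{r}.
\end{equation}
To derive this, first let $\Phi$ be smooth with compact support in $r>2$, and set $\phi_e=r\int_2^r\Phi\,r'^{-2}dr'$. A function $\phi=\rho^2U$ solves the flat equation when $U$ is harmonic in five dimensions, with $\rho$ the radius in $\mathbb R^4$. Take $U$ to be the Poisson integral of $\phi_e/\rho^2$ in the half-space $z>0$.

Then $\psi=\mathcal D\phi$ is regular and equals $\Phi$ on the equator. It also decays at infinity, where $\phi$ is a sum of decaying multipoles and a multiple of $r(1-\mu)$, which $\mathcal D$ annihilates. On the horizon $\psi_H=4\sigma U(\rho=0,z=\mu)$, so the Poisson formula gives
\begin{equation}
\psi_H=6\sigma\mu\int_1^\infty\frac{\phi_e\,x\,dx}{(x^2-\sigma)^{5/2}} .
\end{equation}
Two integrations by parts, with $r\phi_e''=\Phi'$, give Eq.~\eqref{kernel}. The general case follows by subtracting the monopole $\Phi(2)(1-\mu)$, approximating the data uniformly, and using Eq.~\eqref{cut}.

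We call a disk \textit{unipolar} if $\Phi$ is nonnegative and nondecreasing, as $\Phi_*$ is. Since
\begin{equation}
\partial_\mu^2\frac{x\mu}{\sqrt{x^2-\sigma}}=-\frac{3x(x^2-1)\mu}{(x^2-\sigma)^{5/2}},
\end{equation}
the profile $\psi_H$ of a unipolar disk is strictly concave in $\mu$ and has a single maximum. This maximum equals $X$. Indeed, for $0<c<\max\psi_H$, the component of $\{\psi>c\}$ that contains the maximum must be unbounded or reach the disk. In the second case it continues along the disk to infinity.

\section{Black hole force-free jets}\label{sec:jets}

\subsection{Magnetic flux function}\label{sec:flux}

The requirement that the cap be joined to infinity restricts its flux profile, whatever the disk. We express the restriction through the solutions
\begin{equation}\label{chi}
\chi_k=1+\frac{N_{-k}-N_k-2k\mu}{2(k+1)},\qquad k>1 .
\end{equation}
By Eq.~\eqref{N}, $\chi_k=0$ on the axis below $x=k$, while $\chi_k=1$ on the rest of the axis, on the equator, and at infinity. Its limiting values at the singular point lie in $[0,1]$. Hence $0\le\chi_k\le1$. This field describes a jet whose whole flux enters an infinitely thin axial tube at $x=k$. Its horizon profile is
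\begin{equation}\label{yk}
y_k(\theta)=1-\mu+\frac{2\mu\sigma}{(k+1)(k^2-\mu^2)} .
\end{equation}
At fixed $0<\theta<\pi/2$, this decreases strictly from $1$ to $y_\infty=1-\mu$ as $k$ runs from $1$ to $\infty$.

\textit{For every jet and every $0<\theta<\theta_X$, there is a unique $k(\theta)\in(1,\infty]$ such that}
\begin{equation}\label{label}
\psi_H(\theta)/X=y_{k(\theta)}(\theta),
\end{equation}
\textit{and $k(\theta)$ is nonincreasing.}

To prove this, fix $\theta_2$ in the cap and a positive $c<X$ that exceeds $\psi_H$ on $[0,\theta_2]$. Take a path $\Gamma$ as in Eq.~\eqref{X}. It starts beyond $\theta_2$ and separates the arc $[0,\theta_2]$ from the disk. The function $\psi-c(1-\mu)$ is nonnegative on the axis, on $\Gamma$, and at large $r$. Therefore
\begin{equation}\label{mono}
\psi\ge c(1-\mu)\quad\text{between the axis and }\Gamma .
\end{equation}
Letting $c\to X$ shows that $k(\theta)$ exists.

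Now let $k<k(\theta_2)$. For $c$ close to $X$, the function $\Delta=\psi-c\chi_k$ is negative at the horizon point $\theta_2$. Consider the component of $\{\Delta<0\}$ that contains this point. There $\psi<c$, so the component meets neither $\Gamma$ nor the disk. By the maximum principle, it must come arbitrarily close to the axis or extend to infinity.

Given $\epsilon>0$, follow a simple curve within this component to a point close to the axis or far away, and continue to the axis at constant $r$. The last arc can be chosen so that $\Delta\le\epsilon$ on it. Near the axis this holds because $\Delta\le\psi\to0$. Far away it holds because $\psi<c$ along the arc, by Eq.~\eqref{asym}, and $\chi_k\to1$.

The completed curve cuts off a bounded region that contains the arc $[0,\theta_2]$. Since $\limsup\Delta\le0$ at the axis, $\Delta\le\epsilon$ throughout this region. Letting $\epsilon\to0$ and $c\to X$ gives $k(\theta)\ge k$ for all $\theta\le\theta_2$, which completes the proof.

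In particular, the profile of a jet is at each point at least as steep as the curve $y_k$ through that point. So it is strictly increasing on the cap.

\subsection{Current and angular velocity}

For the closed-form field, Eqs.~\eqref{omega} and~\eqref{starH} give
\begin{equation}\label{nstar}
n=-\frac{\mu\sigma}{(x_\circ^2-\sigma)\ln(1-\sigma/x_\circ^2)}-\frac{\sigma}{2\mu},\qquad
\Omega_F=\frac{n\,\Omega_H}{1+n},\qquad I=-2\Omega_F\psi_{*H}.
\end{equation}
The jet ends at the unique zero of $n$. Thus $\Omega_F$ and $I$ vanish exactly on the last line for every $d_\circ$, as anticipated in Ref.~\cite{VV}. For a distant disk, $\sin^2\theta_X=2/3+2/(27x_\circ^2)+O(x_\circ^{-4})$. In the opposite limit $d_\circ\to2$, where a truncated series is unreliable, $\psi_{*H}\to-2\mu\ln\mu$ and $\cos\theta_X\to1/e$.

For an arbitrary disk, Eq.~\eqref{label} bounds the rotation from below. We show in Appendix~\ref{app:profiles} that every $y_k$ satisfies $n\ge(1-y)(1-y/16)$. \textit{Hence every jet obeys}
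\begin{equation}\label{floor}
\left(1-\frac y{16}\right)\frac{1-y}{2-y}\le\frac{\Omega_F}{\Omega_H}<1,\qquad 0<y<1 .
\end{equation}

Much tighter bounds hold for disks of the VV type. Let $\omega_Q(y)$ be the angular velocity obtained from the quadrupole profile $\psi_H\propto\mu\sigma$. Let $\omega_{\rm ring}(y)$ be the one obtained from
\begin{equation}\label{ring}
\psi_H\propto\mu\left[(1-\alpha\sigma)^{-1/2}-1\right],\qquad \alpha=(r_{\rm in}-1)^{-2}.
\end{equation}
In both cases $X=\max\psi_H$. By Eq.~\eqref{kernel}, the profile~\eqref{ring} arises when all the flux crosses the disk at $r_{\rm in}$.

\textit{If a unipolar disk has $\Phi=0$ for $r\le r_{\rm in}$, with $r_{\rm in}\ge3$, then}
\begin{equation}\label{sandwich}
\omega_Q(y)\le\omega(y)\le\omega_{\rm ring}(y),\qquad 0<y<1,
\end{equation}
\textit{and neither bound can be improved. If $r_{\rm in}\ge6$, then also $\omega_{\rm ring}\le e^{\alpha/5}\omega_Q$.}

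The proof is in Appendix~\ref{app:unipolar}. The same bounds control the current, since $|I|=2y\omega X\Omega_H$.

\subsection{Jet power}

For the quadrupole, $y=3\sqrt3\,\mu\sigma/2$ and $n=(3\mu^2-1)/(2\mu)$. Partial fractions give
\begin{align}
p_Q&=\frac{27}{2}\int_{1/\sqrt3}^1\frac{\mu(1-\mu)(3\mu^2-1)^3}{(3\mu-1)^2(1+\mu)}\,d\mu\notag\\
&=\frac{561-253\sqrt3}{45}-\frac{27}{2}\ln(3-\sqrt3)+\frac{11}{18}\ln(1+\sqrt3)\approx0.1380 .
\end{align}
The number $p_Q/2\pi\approx0.0220$ is the coefficient estimated in Ref.~\cite{VV}. By Eq.~\eqref{sandwich}, every unipolar disk with $\Phi=0$ inside the innermost stable circular orbit $r=6$ has
\begin{equation}\label{window}
p_Q\le p\le e^{2/125}p_Q<1.017\,p_Q .
\end{equation}
This covers $\psi_*$ for all $d_\circ\ge6$, and any other distribution of flux of one sign beyond that orbit. The condition on the inner flux matters. Adding a large monopole to $\psi_*$ keeps the disk unipolar but gives $p\to35/3-40\ln(4/3)\approx0.159$.

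We now remove all restrictions on the disk. Let $p_k$ be the coefficient~\eqref{p} of the rational profile~\eqref{yk}, and define
\begin{equation}\label{pminus}
p_-=\inf_{k>1}p_k,\qquad
p_k=\int_0^1\frac{2\sigma^2y_k\,|\partial_\mu y_k|^3}{(2y_k+\sigma|\partial_\mu y_k|)^2}\,d\mu .
\end{equation}
Our main result is the following.

\textit{The power coefficients of the jets of all disk fields fill exactly the interval}
\begin{equation}\label{range}
p_-<p<1 .
\end{equation}
\textit{Given any disk field and any radius $r_1$, each of these values is attained by a disk with the same flux $\Phi(r)$ for $r\le r_1$.}

The upper bound follows from $\omega<1$. It is the coefficient of a small, perfectly conducting star~\cite{GLR}.

For the lower bound, let $\tau_k(y)$ and $\omega_k(y)$ belong to the profile $y_k$, and put $g_k=4y^2\omega_k^3$. We show in Appendix~\ref{app:profiles} that $g_k$ increases up to a single angle $\theta_k$ and decreases afterwards. This angle is continuous in $k$, tends to $0$ as $k\to1$, and tends to $\pi/2$ as $k\to\infty$. Moreover, $y_k(\theta_k)\ge7/15$.

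Extend the profile $y(\theta)$ of a given jet by the value $1$ beyond the cap. The continuous function $y(\theta_k)-y_k(\theta_k)$ is negative for $k$ near $1$. If it were negative for all $k$, the monotonicity of $k(\theta)$ would force $y=1-\mu$. The horizon profile determines the field, so $\psi$ would be a monopole, contrary to Eq.~\eqref{asym}. We can therefore choose $k$ so that the two profiles meet at $\theta_k$.

The integrand of Eq.~\eqref{p} is strictly convex in $\tau'$, with slope $-g_k$ at $\tau_k'$. Hence
\begin{equation}\label{convex}
p-p_k\ge-\int_0^1g_k\,(\tau'-\tau_k')\,dy
=-g_k(1)\,\tau(1)+\int_0^1g_k'\,(\tau-\tau_k)\,dy .
\end{equation}
We used $\tau_k(1)=0$. There is no boundary term at $y=0$, where $g_k$ vanishes and $\tau-\tau_k$ is bounded.

The first term on the right is nonnegative because $\theta_X\le\pi/2$. Since $k(\theta)$ is nonincreasing, $\tau-\tau_k$ is nonnegative before the meeting point and nonpositive after it. The function $g_k'$ changes sign in the same way at the same point, so the integral is also nonnegative. Equality in Eq.~\eqref{convex} would require $y=y_k$ and hence $\psi=X\chi_k$, which is bounded. Thus $p>p_k\ge p_-$.

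Appendix~\ref{app:disks} constructs the disks that attain every value in the interval, which completes the proof.

The constant $p_-$ is easily bracketed. As $k\to1$, $\omega_k\to(1-y)/(2-y)$, so $p_k\to7-10\ln2$. Conversely, each $\omega_k$ obeys Eq.~\eqref{floor}, and $(1-y/16)^2\ge1-y/8$. Integration gives
\begin{equation}
0.0646<\frac{59}{12}-7\ln2\le p_-\le7-10\ln2<0.0686 .
\end{equation}

\section{Summary and Outlook}

We have determined how far an asymptotically parabolic BZ jet can depend on its disk at first order in the spin. At fixed jet flux, the power ranges from a positive minimum up to the value for a perfect conductor, with both endpoints excluded. The lower end is approached by squeezing the jet into a narrow tube above the pole. The upper end is approached by concentrating its footpoints in a thin annulus on the horizon.

The insensitivity found by Villarin and Vega follows from two features of their disk: its flux has one polarity, and its flux function vanishes near the hole. All disks with these features beyond $r=3$ obey the optimal bounds~\eqref{sandwich}. Equations~\eqref{star} and~\eqref{nstar} give a jet of this type in elementary functions.

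The disks that approach the ends of the interval~\eqref{range} may need large, finely balanced fluxes of both signs, and we make no claim that accretion produces them. As in Refs.~\cite{GLR,VV}, we take the spin to zero at a fixed disk and impose the conditions~\eqref{bc}, without constructing solutions at finite spin. It remains to find the spin corrections to our bounds and the corresponding range for conical jets.

\appendix

\section{Properties of the comparison profiles}\label{app:profiles}

Fix $k$ and write $y=y_k$ and $S=2ny=-\sigma\partial_\mu y$. We use
\begin{equation}
\lambda=1-\mu,\qquad D=k^2-\mu^2,\qquad s=\sigma/D,\qquad \eta=2/(k+1),\qquad A=2(k+1).
\end{equation}
Then $y=\lambda+\eta\mu s$ and $1-y=\mu(1-\eta s)$. Also,
\begin{equation}\label{mix}
y=\eta\hat y+(1-\eta)\lambda,\qquad
\hat y=\frac{\lambda(k^2+\mu)}{D},\qquad
\hat S\equiv-\sigma\partial_\mu\hat y=\frac{\sigma(1-s)(k^2+\mu^2)}{D}.
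\end{equation}

\subsection{Lower bound on the slope}

We have $\hat S-2\hat y(1-\hat y)=\lambda^2(1-s)$, $\sigma-2\lambda(1-\lambda)=\lambda^2$, and $\hat y-\lambda=\mu s$. Therefore
\begin{equation}\label{defect}
S-2y(1-y)=\lambda^2(1-\eta s)-2\eta(1-\eta)\mu^2s^2 .
\end{equation}
The first term is at least $\lambda^2(1-y)$. Since $(1-\eta)s=\eta^2\sigma(1-s)/4$ and $\sigma\le2\lambda$, the subtracted term satisfies
\begin{equation}
\tfrac12\eta^3\mu^2\sigma s(1-s)\le\lambda\,(\eta\mu s)\,\mu(1-\eta s)=\lambda(y-\lambda)(1-y).
\end{equation}
Using $\lambda(y-2\lambda)\le y^2/8$, we obtain $n\ge(1-y)(1-y/16)$. The monopole $k=\infty$, with $n=1-y/2$, obeys this as well. As $k\to1$ at fixed $y<1$, both $\lambda$ and $1-\eta$ vanish, so Eq.~\eqref{defect} gives $n\to1-y$.

\subsection{The maximum of $g_k$}

Let $m=dS/dy$. Since $dn/dy=(m-2n)/(2y)$, the derivative of $g_k=4y^2\omega^3$ has the sign of
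\begin{equation}
E=3m+4n^2-2n .
\end{equation}
Differentiating Eq.~\eqref{yk} gives
\begin{equation}
m=2\mu(1-\Xi),\qquad \Xi=s\,\frac{3k^2+\mu^2}{k^2+\mu^2+D^2/A}.
\end{equation}
If $s>1/2$, then $D<2<A/2$. The fraction then exceeds $2$, so $\Xi>1$. If $s\le1/2$, which means $\sigma\le k^2-1$, then
\begin{equation}
\frac{d\ln\Xi}{d\sigma}=\frac{1-s}{\sigma}-\frac1{3k^2+\mu^2}-\frac{2D/A-1}{k^2+\mu^2+D^2/A}>\frac12-\frac13-\frac16=0 .
\end{equation}
For the last term we used $k^2+\mu^2\ge D$, $A>4$, and $(2q-1)/(q+q^2)<2/3$ with $q=D/A$. Thus $m$ is positive and strictly decreasing on an initial interval of angles, and is negative on the remainder of $(0,\pi/2)$ beyond its endpoint.

On the initial interval, $S$ is concave in $y$, so $n=S/(2y)$ decreases. By Eq.~\eqref{mix}, $n$ is a weighted mean of $(1+\mu)/2$ and of $\hat S/(2\hat y)\ge(1-s)/2\ge1/4$. Hence $n\ge1/4$, and $E$ decreases strictly from its polar value $8$.

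For the remaining angles, write
\begin{equation}
y=\frac{\lambda}{k-\mu}+\frac{k-1}{k+1}\left(\lambda+\frac{\lambda}{k+\mu}\right).
\end{equation}
Each term has the form $1/(c_1+c_2e^{-\tau})$ with $c_1,c_2>0$. Such a function obeys $y_{\tau\tau}+y_\tau=2y_\tau^2/y$. By the Cauchy-Schwarz inequality, the sum obeys the same relation with $\ge$, which is $m\ge4n-2$. So $m<0$ implies $n<1/2$ and $E<0$. We also have $E<0$ at the equator, where $m=0$ and $n=(1-\eta/k^2)/2$.

It follows that $E$ has exactly one zero $\theta_k\in(0,\pi/2)$ and changes sign there. Hence $\theta_k$ is continuous in $k$. At this zero $m\ge0$, so $\sin^2\theta_k\le k^2-1$ and $n\le1/2$. The first inequality gives $\theta_k\to0$ as $k\to1$. The second gives $y_k(\theta_k)\ge7/15$, by the lower bound on the slope. It also gives $\theta_k\to\pi/2$ as $k\to\infty$, because $n\to(1+\mu)/2$ uniformly in that limit.

\section{Disks with prescribed power}\label{app:disks}

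Fix a disk field $\psi_0$ and a radius $r_1>2$. Let $\mathcal C$ be the set of disk fields that have a jet and whose flux agrees with that of $\psi_0$ for $r\le r_1$. We show that $p(\mathcal C)$ is an interval whose closure contains $1$ and every $p_k$. Since $p$ is independent of normalization, we may multiply $\psi_0$ by a small constant and undo this at the end.

\subsection{Continuity and reduction of the open flux}

On the segment between two disk fields, the limits~\eqref{asym} are uniform. A path in Eq.~\eqref{X} then only needs to reach one fixed large sphere, since it can be continued along that sphere to $\theta=\pi/3$ and then radially. Thus $X$ is a supremum of minima over paths in a fixed compact set, and it is continuous along the segment.

If both ends have jets, Eqs.~\eqref{asym} and~\eqref{mono} show that both fields have a positive lower bound on a ray close to the axis. So $\mathcal C$ is convex. Because $n>0$ on the cap, $\omega(y)$ is continuous along the segment for each $0<y<1$. By dominated convergence, so is $p$. Hence $p(\mathcal C)$ is an interval.

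We can also lower the open flux of any jet to any smaller positive value, while changing the field arbitrarily little on a given bounded region. Consider the disk fields $s\psi+(1-s)\psi^c$ with $0<s\le1$. For large $r_c$, Eq.~\eqref{cut} makes all of them close to $\psi$ on that region. Their open flux is continuous in $s$. It tends to zero with $s$, because it is at most the maximum of the field on any sphere and $\psi^c$ decays at infinity.

\subsection{Imitating a conducting screen}

Let the screen $W$ be a finite union of closed coordinate rectangles within $0<\theta<\pi/2$. Let $u_W$ be its equilibrium potential. This solves Eq.~\eqref{stream} off $W$, equals $1$ on $W$, and vanishes on the axis, on the equator, and at infinity. It is continuous and satisfies $0\le u_W\le1$. It is a superposition of the fields $G(\cdot,P)$ with $P\in W$, where $G$ is the symmetric Green function formed from a current loop~\cite{Petterson} and its opposite mirror image.

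Let $\Gamma$ be a simple curve from the horizon to infinity within $0<\theta<\pi/2$. Suppose that it is eventually radial and that $W$ lies strictly on its disk side. We claim that $u_W$ can be approximated uniformly on $\Gamma$ by decaying solutions $\psi_1$ whose equatorial flux $\Phi_1$ is smooth and supported in $r_1<r<2r_1$.

By the Hahn-Banach and Riesz theorems, it suffices to show that any finite signed measure $\nu$ on $\Gamma$ that annihilates all $\psi_1$ also annihilates $u_W$. The function
\begin{equation}
V(P)=\int_\Gamma G(P',P)\,d\nu(P')
\end{equation}
solves Eq.~\eqref{stream} on the disk side of $\Gamma$ and vanishes on the equator. Green's formula gives
\begin{equation}
0=\int_\Gamma\psi_1\,d\nu\ \propto\ \int\Phi_1(r)\,\partial_\theta V(r,\pi/2)\,\frac{dr}{r^2}
\end{equation}
for every $\Phi_1$. So $V$ has zero Cauchy data on the annulus. By Holmgren's theorem and analyticity, it vanishes on the whole disk side of $\Gamma$, including $W$. Hence $\int u_W\,d\nu=0$, which proves the claim. The maximum principle extends the approximation to the whole axis side of $\Gamma$.

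Now let $\epsilon>0$, and scale $\psi_0$ so that $\psi_0\ge-\epsilon$ everywhere and $\psi_0\le\epsilon$ for $x\le x_1$, where $x_1$ is given. Each screen below joins the horizon to an outer corner $(x_2,\theta_2)$. We take $x_2>x_1$ so large that $\psi_0>1$ on the ray $\theta=\theta_2$, $x\ge x_2$. Let $\Gamma$ follow the side of $W$ that faces the axis, so closely that $u_W>1-\epsilon$, and then follow this ray.

Choose $\psi_1$ within $\epsilon$ of $u_W$ on $\Gamma$. Then $\psi_0+\psi_1>1-3\epsilon$ on $\Gamma$, so this field has $X\ge1-3\epsilon$. Finally, lower its open flux to $1-5\epsilon$, changing the field by less than $\epsilon$ for $x\le x_1$. The resulting field belongs to $\mathcal C$, its cap ends before the foot of $\Gamma$, and
\begin{equation}\label{imitate}
X=1-5\epsilon,\qquad |\psi-u_W|\le3\epsilon\quad\text{on the axis side of $\Gamma$, for }x\le x_1 .
\end{equation}

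\subsection{The upper endpoint}

Choose $0<\theta_a<\theta_b<\pi/4$ with $4(1-\cos\theta_a)<\epsilon$ and $\tau(\theta_b)-\tau(\theta_a)<\epsilon$. Take $x_1=2$, $\theta_2=\pi/3$, and
\begin{equation}
W=\{x\le1+h,\ \theta_b\le\theta\le\pi/3\}\cup\{x\le x_2,\ \pi/4\le\theta\le\pi/3\}.
\end{equation}
For $|w|<1$, Eq.~\eqref{N} gives $N_w\ge(1-w^2)/R_w$. Thus
\begin{equation}
\Lambda=\int_{-\cos\theta_b}^{-1/2}N_w\,dw
\end{equation}
is a positive solution that diverges on the horizon arc $[\theta_b,\pi/3]$ and is regular elsewhere. Its infimum $\Lambda_h$ over the first rectangle tends to infinity as $h\to0$.

The maximum principle gives $u_W\le4(1-\mu)+\Lambda/\Lambda_h$. For small $h$, this is below $2\epsilon$ on the horizon arc $[0,\theta_a]$. By Eq.~\eqref{imitate}, the jet profile rises from $y_a\le5\epsilon/(1-5\epsilon)$ to $1$ between $\theta_a$ and $\theta_b$. Since $(1+q)^{-2}\ge1-2q$,
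\begin{equation}
p\ge\int_{y_a}^12y\,(1-2y\tau')\,dy\ge1-y_a^2-4\epsilon ,
\end{equation}
which tends to $1$ as $\epsilon\to0$.

\subsection{The lower endpoint}

Fix $1<k_-<k<k_+$. Choose $x_1$ large and $\theta_1$ close to $\pi/2$ so that $\chi_{k_-}\ge1-\epsilon$ on $x=x_1$ and on $\theta=\theta_1$. For small $\delta$ and $\theta_1<\theta_2<\pi/2$, define a cavity and a screen by
\begin{equation}
\mathcal V=\{x<x_1,\ \theta<\theta_1\}\setminus\{x\ge k,\ \theta\le2\delta\},\qquad
W=\{x\le x_2,\ \delta\le\theta\le\theta_2\}\setminus\mathcal V .
\end{equation}
The only exit from the cavity is the tube $\theta<\delta$, whose mouth is at $x=k$. For small $\delta$, we have $\chi_{k_+}\le\epsilon$ on the mouth, and $\chi_{k_-}\ge1-\epsilon$ for $k\le x\le x_1$, $\theta\le2\delta$. The inequalities
\begin{equation}
\chi_{k_+}-\epsilon\le u_W\le\chi_{k_-}+\epsilon
\end{equation}
therefore hold on the axis, mouth, and walls of the cavity, and hence inside it.

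Now let $\epsilon,\delta\to0$, $k_\pm\to k$, $x_1\to\infty$, and $\theta_1\to\pi/2$. By Eq.~\eqref{imitate}, $X\to1$ and the cap profile tends uniformly to $y_k$. The fields tend to $\chi_k$ on compact subsets of $0<\theta<\pi/2$, including the horizon, so their derivatives converge as well. Thus $\omega(y)\to\omega_k(y)$ for $0<y<1$, and $p\to p_k$.

\section{Bounds for unipolar disks}\label{app:unipolar}

For the disks in Eq.~\eqref{sandwich}, Eq.~\eqref{kernel} reads
\begin{equation}
\psi_H=\mu\sigma f(\sigma),\qquad f(\sigma)=\int K(\beta\sigma)\,d\nu(\beta),\qquad
K(\zeta)=\frac{(1-\zeta)^{-1/2}-1}{\zeta}.
\end{equation}
Here $\beta=x^{-2}\le\alpha\le1/4$, and $d\nu=2\,d\Phi/(rx^2)$ is a finite positive measure. Replacing $\beta$ by $s\beta$, with $0\le s\le1$, deforms the quadrupole into this profile. Replacing $\beta$ by $\beta+s(\alpha-\beta)$ deforms this profile into the ring. It suffices to show that $n$ is nondecreasing in $s$, at fixed $y$, during both deformations.

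Primes on functions of $\sigma$ denote $\sigma$ derivatives. In each deformation,
\begin{equation}\label{u}
u\equiv\partial_s\ln f=\sigma\tilde f/f ,
\end{equation}
where $\tilde f$ is a nonnegative superposition of the functions $K^{(1)}(\beta\sigma)$ with $\beta\le1/4$. The function $\sigma\ell$, with $\ell=f'/f$, has this form too.

\subsection{A derivative estimate}

The Taylor coefficients of $K$ are positive, with successive ratios $(i+3/2)/(i+2)$. Comparing coefficients gives
\begin{equation}
0<(1-\zeta)K^{(j+1)}\le\left(j+\frac12+\frac1{2j+4}\right)K^{(j)} .
\end{equation}
With $\gamma=1/(4-\sigma)$ and $\tilde\ell=\tilde f'/\tilde f$, the cases $j=0,1,2$ give
\begin{equation}
0\le\ell\le\tfrac34\gamma,\qquad 0\le\tilde\ell\le\tfrac53\gamma,\qquad
\tilde\ell'\le\tilde\ell\left(\tfrac{21}{8}\gamma-\tilde\ell\right)\le\left(\tfrac{21}{16}\gamma\right)^2 .
\end{equation}
Also $\ell'\ge0$, because $K=1/[v(1+v)]$ with $v=\sqrt{1-\zeta}$ is log-convex, and superposition preserves this property.

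Put $\kappa=\tilde\ell-\ell$. For $\sigma\le3/4$, any nonzero $u$ of the form~\eqref{u} has $u'=(\tilde f/f)(1+\sigma\kappa)>0$, and
\begin{equation}\label{upp}
\frac{u''}{u'}=\kappa+\frac{\kappa+\sigma\kappa'}{1+\sigma\kappa}
\le\frac5{12-3\sigma}+\frac5{12+2\sigma}+\frac{1323\,\sigma}{256(4-\sigma)(12+2\sigma)}<1 .
\end{equation}
We first replaced $\kappa'$ by $(21\gamma/16)^2$. The resulting expression increases with $\kappa$, so we then set $\kappa=5\gamma/3$. The bound increases with $\sigma$ and is below $0.98$ at $\sigma=3/4$.

\subsection{Monotonicity}

Equation~\eqref{omega} gives $n=\mu[1-\sigma/(2\mu^2)+\sigma\ell]$. Its zero $\sigma_X=1-\mu_X^2$ is unique and simple by Sec.~\ref{sec:kernel}, and the bounds on $\ell$ place it in $[2/3,3/4)$. For $\sigma<\sigma_X$, write $\delta=\sigma_X-\sigma$ and $\langle u\rangle=[u(\sigma_X)-u(\sigma)]/\delta$. Equation~\eqref{upp} implies
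\begin{equation}\label{dd}
u'(\sigma)\ge\frac{\delta}{e^\delta-1}\langle u\rangle\ge\left(1-\frac\delta2\right)\langle u\rangle,
\qquad\text{so}\qquad
\langle u\rangle'=\frac{\langle u\rangle-u'}{\delta}\le\frac{\langle u\rangle}2 .
\end{equation}
In the same way, $J\equiv2\mu_X^2\langle\sigma\ell\rangle\ge0$ satisfies $J'\le J/2$. In terms of $J$, we have $n=\delta(1-\mu^2J)/(2\mu\mu_X^2)$, so $1-\mu^2J>0$.

Since $X$ is the maximum of $\psi_H$, $\partial_s\ln X=u(\sigma_X)$. The footpoint of the line with label $y$ therefore moves at the rate
\begin{equation}
Z\equiv\partial_s\tau\big|_y=\frac{u(\sigma_X)-u(\sigma)}{n}=\frac{2\mu_X^2\,\mu\,\langle u\rangle}{1-\mu^2J}.
\end{equation}
Using $1/n=\partial\tau/\partial\ln y$ and $d\sigma/d\tau=\sigma\mu$, we find
\begin{equation}\label{flow}
\partial_s\ln n\big|_y=-\sigma\mu Z'
=\sigma\mu Z\left[\frac1{2\mu^2}-\frac{\langle u\rangle'}{\langle u\rangle}+\frac{J-\mu^2J'}{1-\mu^2J}\right]\ge0 ,
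\end{equation}
where the sign follows from Eq.~\eqref{dd}. This proves Eq.~\eqref{sandwich}.

The lower bound is approached by $\psi_*$ as $d_\circ\to\infty$. The upper bound is approached when $\Phi$ rises by one unit across a thin annulus at $r_{\rm in}$, with a small multiple of $\psi_*$ added to supply the parabolic asymptotics.

\subsection{Width of the bounds}

Finally, apply Eq.~\eqref{flow} to the ring profile with $s=\ln\alpha$. Then
\begin{equation}
u=\sigma\ell=\frac1{2v^2}+\frac1{2v}-1,\qquad v=\sqrt{1-\alpha\sigma}.
\end{equation}
This is convex in $\sigma$, so $\langle u\rangle'$ and $J'$ are nonnegative. For $\alpha\le1/25$ we have $u'\le3\alpha/(4v^4)<4\alpha/5$. With $\mu_X^2\le1/3$ and $\sigma\mu_X^2\le2/9$, this gives $J<0.022$ and $\sigma J\le16\alpha/45$. Hence
\begin{equation}
\frac{\partial\ln n}{\partial\ln\alpha}\bigg|_y\le\frac{\sigma J}{2}\,\frac{1+J}{(1-J)^2}<\frac\alpha5 .
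\end{equation}
Integrating from $\alpha=0$ gives $n_{\rm ring}\le e^{\alpha/5}n_Q$, and therefore $\omega_{\rm ring}\le e^{\alpha/5}\omega_Q$.

\begin{thebibliography}{99}
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{910}, L13 (2021).
\bibitem{BZ} R. D. Blandford and R. L. Znajek, Mon. Not. R. Astron. Soc. \textbf{179}, 433 (1977).
\bibitem{TNM} A. Tchekhovskoy, R. Narayan, and J. C. McKinney, Astrophys. J. \textbf{711}, 50 (2010), arXiv:0911.2228.
\bibitem{Penna} R. F. Penna, \textit{Black hole jet power from impedance matching}, arXiv:1504.00360.
\bibitem{Armas} J. Armas, Y. Cai, G. Comp\`ere, D. Garfinkle, and S. E. Gralla, J. Cosmol. Astropart. Phys. 04 (2020) 009, arXiv:2002.01972.
\bibitem{Camilloni} F. Camilloni \textit{et al.}, J. Cosmol. Astropart. Phys. 07 (2022) 032, arXiv:2201.11068.
\bibitem{CR} F. Camilloni and L. Rezzolla, \textit{Universality of the Blandford-Znajek emission in stationary and axisymmetric spacetimes}, arXiv:2602.23417.
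\bibitem{GLR} S. E. Gralla, A. Lupsasca, and M. J. Rodriguez, Phys. Rev. D \textbf{93}, 044038 (2016), arXiv:1504.02113.
\bibitem{BIP} V. S. Beskin, Ya. N. Istomin, and V. I. Pariev, Sov. Astron. \textbf{36}, 642 (1992).
\bibitem{VV} L. Villarin and I. Vega, \textit{Analytic force-free jet from disk-fed rotating black holes}, arXiv:2602.21865.
\bibitem{Linet} B. Linet, J. Phys. A \textbf{9}, 1081 (1976).
\bibitem{TT} A. Tomimatsu and M. Takahashi, \textit{Black hole magnetospheres around thin disks driving inward and outward winds}, arXiv:astro-ph/0011185.
\bibitem{Appell} P. Appell, Math. Ann. \textbf{30}, 155 (1887).
\bibitem{Kofron} D. Kofro\v{n}, \textit{Point particles and Appell's solutions on the axis of Kerr black hole for arbitrary spin in terms of the Debye potentials}, arXiv:2003.10969.
\bibitem{Copson} E. T. Copson, Proc. R. Soc. A \textbf{118}, 184 (1928).
\bibitem{Lax} P. D. Lax, Commun. Pure Appl. Math. \textbf{9}, 747 (1956).
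\bibitem{Malgrange} B. Malgrange, Ann. Inst. Fourier \textbf{6}, 271 (1956).
\bibitem{GJ} S. E. Gralla and T. Jacobson, Mon. Not. R. Astron. Soc. \textbf{445}, 2500 (2014), arXiv:1401.6159.
\bibitem{Znajek} R. L. Znajek, Mon. Not. R. Astron. Soc. \textbf{179}, 457 (1977).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001); L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1990).
\bibitem{Petterson} J. A. Petterson, Phys. Rev. D \textbf{10}, 3166 (1974).
\end{thebibliography}

\end{document}
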